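\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Hs}{\mathcal{H}}
\begin{document}

\title{\bf Exact Self-bound Stars with an Anisotropic Surface Layer in Non-minimally Coupled Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study static stars in $f(\R,\T,\Q)$ gravity, with
$\Q=\R_{\varphi\vartheta}\T^{\varphi\vartheta}$, for the model
$\R(1+\zeta\Q)$. All derivative terms of the field equations are
retained. Matching to the Schwarzschild vacuum then imposes four
conditions beyond those of general relativity, and the Tolman IV
metric with the MIT bag equation of state cannot meet them. We prove
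that the self-bound perfect fluid stars of general relativity,
including the MIT bag and Tolman IV stars, nevertheless deform into
exact solutions for every small $\zeta$ of either sign. The solutions
keep the radial equation of state, obey the dominant energy condition
and have no surface source. They are isotropic except in a layer of
thickness $O(|\zeta|^{1/2})$. We also prove that this anisotropy is
unavoidable if the curvature stays bounded as $\zeta\to0$. Finally,
among such families, stars with $|P_\bot|\leq\mu/3$ near the surface
exist if and only if $\zeta>0$, and these can be chosen to satisfy all
four energy conditions.
\end{abstract}
{\bf Keywords:} $f(\R,\T,\R_{\varphi\vartheta}\T^{\varphi\vartheta})$
gravity; Strange stars; Anisotropy; Junction conditions.\\
{\bf PACS:} 04.50.Kd; 04.40.Dg; 04.20.Jb.

\section{Introduction}

The accelerated expansion of the universe has motivated many
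extensions of general relativity (GR), some of which couple matter
directly to curvature. Bertolami et al. \cite{BBHL} multiplied the
matter Lagrangian by a function of the Ricci scalar $\R$. Harko et al.
\cite{HLNO} let the action depend on the trace $\T$ of the
energy-momentum tensor. Haghani et al. \cite{HHLSS} and Odintsov and
S\'aez-G\'omez \cite{OS} added the contraction
$\Q=\R_{\varphi\vartheta}\T^{\varphi\vartheta}$. Its two standard
models are $\R+\zeta\Q$ (model-I) and $\R(1+\zeta\Q)$ (model-II).

Strange stars are a demanding test of such couplings. They are
self-bound, so the density jumps to zero at the surface, and they are
usually described by the MIT bag model \cite{MIT,Witten}. Sharif and
Waseem \cite{SW} treated them numerically in model-I. Sharif and
Naseer \cite{SN} combined the bag model with the Tolman IV metric
\cite{Tolman} for six stars and $\zeta=\pm5$. From graphical tests they
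concluded that model-I is acceptable for both values and model-II only
for the positive one. Feng et al. \cite{Feng} made a similar study with
the Durgapal-Fuloria metric. In the last two works the density and
pressures are given by algebraic formulas in the metric functions and
their derivatives. The field equations, however, contain second
derivatives of the matter variables, which act singularly on a density
jump.

This difficulty is known in other higher-order theories. Senovilla
\cite{Sen} and Reina et al. \cite{RSV} showed that a matching which is
regular in GR generally acquires a thin shell or a double layer; see
\cite{Sen2} for general curvature Lagrangians. Nazeer and Feroze
\cite{NF} found such surface sources for self-bound stars in
$\R+\alpha\R^2$ gravity. Arapo\u{g}lu et al. \cite{ACE} studied a
boundary layer in that theory by matched asymptotic expansions. We know
of no self-bound star that has been shown to solve the complete
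equations of model-II together with their junction conditions.

This paper constructs such stars for both signs of $\zeta$. The main
idea is to treat the tangential pressure in a thin layer as a control,
which steers the interior solution to the required surface values. We
also find what the sign of $\zeta$ decides for exact solutions. Section
\textbf{2} derives the field equations. Section \textbf{3} obtains the
boundary conditions and applies them to the Tolman IV spacetime.
Section \textbf{4} states and proves the existence and non-existence
theorems, and section \textbf{5} discusses their scope.

\section{The $f(\R,\T,\R_{\varphi\vartheta}\T^{\varphi\vartheta})$ Theory}

The action is $\int\sqrt{-g}\,(f/16\pi+\mathbb{L}_m)\,d^4x$ with
$\mathbb{L}_m=-\mu$, where $\mu$ is the energy density. We use the
field equations of \cite[Eq.(3)]{HHLSS}, with the second metric
derivative of $\mathbb{L}_m$ set to zero as in \cite{HHLSS,SN,Feng}.
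Other prescriptions for that term \cite{JS} are not considered. For
model-II we have $f_\R=1+\zeta\Q$ and $f_\Q=\zeta\R$. All derivative
terms then act on the single tensor
$\Phi_{\varphi\vartheta}=\R\T_{\varphi\vartheta}+\Q g_{\varphi\vartheta}$,
and the equations become
\begin{equation}\label{cov}
\G_{\varphi\vartheta}+\zeta\Big[\E_{\varphi\vartheta}(\Phi)
+\tfrac12\R\Q g_{\varphi\vartheta}
+\R\,\G^{\varrho}_{(\varphi}\T_{\vartheta)\varrho}
+\mu\R\G_{\varphi\vartheta}\Big]=8\pi\T_{\varphi\vartheta},
\end{equation}
where
\begin{align*}
\E_{\varphi\vartheta}(\Phi)={}&\tfrac12\Box\Phi_{\varphi\vartheta}
+\tfrac12g_{\varphi\vartheta}\nabla_\varrho\nabla_\omega\Phi^{\varrho\omega}
-\nabla_\varrho\nabla_{(\varphi}\Phi^\varrho_{\vartheta)}\\
&+\R_{\varrho(\varphi}\Phi^\varrho_{\vartheta)}
-\tfrac12g_{\varphi\vartheta}\R_{\varrho\omega}\Phi^{\varrho\omega}.
\end{align*}
The tensor $\E$ is the variational derivative of
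$\int\sqrt{-g}\,\R^\varphi_\vartheta\Phi^\vartheta_\varphi\,d^4x$ with
respect to $g^{\varphi\vartheta}$ at fixed $\Phi^\vartheta_\varphi$.

We write the static spherical metric in terms of the proper distance $z$,
\begin{equation}
ds^2=-N(z)^2dt^2+dz^2+r(z)^2d\Omega^2,\qquad a=\frac{N'}{N},\quad b=\frac{r'}{r},
\end{equation}
where a prime denotes $d/dz$. The subscripts $0,1,2$ label the
orthonormal temporal, radial and tangential components of a diagonal
tensor. Thus $(\T_0,\T_1,\T_2)=(\mu,P_r,P_\bot)$ and
\begin{gather}\nonumber
\G_0=r^{-2}-2b'-3b^2,\qquad \G_1=b^2+2ab-r^{-2},\\\label{G}
\G_2=a'+b'+a^2+ab+b^2.
\end{gather}
The two curvature scalars are $\R=\G_0-\G_1-2\G_2$ and
\[
\Q=\tfrac12(\mu+P_r+2P_\bot)\G_0+\tfrac12(\mu+P_r-2P_\bot)\G_1+(\mu-P_r)\G_2 .
\]
We have $\Phi_1=\R P_r+\Q$, and we introduce
\begin{equation}\label{UV}
U=\Phi_0-\Phi_1=\R(\mu-P_r)-2\Q,\qquad V=\Phi_1+\Phi_2=\R(P_r+P_\bot)+2\Q .
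\end{equation}
In terms of the Einstein tensor,
\begin{equation}\label{lin}
\begin{aligned}
U&=-2(P_r+P_\bot)\G_0-4(\mu-P_r)\G_2-2(\mu-P_\bot)\G_1,\\
V&=(\mu+2P_r+3P_\bot)\G_0+2(\mu-2P_r-P_\bot)\G_2+(\mu-3P_\bot)\G_1 .
\end{aligned}
\end{equation}
As a linear system for $(\G_0,\G_2)$, this has determinant
$4(\mu+P_\bot)^2$.

To compute $\E$, replace $dz$ by $n\,dz$. After integration by parts,
$\sqrt{-g}\,\R^\varphi_\vartheta\Phi^\vartheta_\varphi$ reduces to
\[
\frac{Nr^2}{n}\big[-aU'+2bV'+2\Phi_1(2ab+b^2)\big]+2Nn\Phi_2 .
\]
Its variational derivatives with respect to $\ln N$, $\ln n$ and
$\ln r$ at $n=1$ are $2Nr^2\E_0$, $-2Nr^2\E_1$ and $-4Nr^2\E_2$.
Equation \eqref{cov} therefore gives
\begin{align}\nonumber
8\pi\mu={}&\G_0+\zeta\Big[\tfrac12U''+b(U'+V'-2\Phi_1')+\Phi_1\G_0\\\label{e0}
&\qquad\quad+\frac{\R(P_\bot-P_r)}{r^2}-\tfrac12\R\Q\Big],\\\nonumber
8\pi P_r={}&\G_1+\zeta\Big[-\tfrac12aU'+bV'+\{\Phi_1+\R(\mu+P_r)\}\G_1\\\label{e1}
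&\qquad\quad-\frac{\R(P_\bot-P_r)}{r^2}+\tfrac12\R\Q\Big],\\\nonumber
8\pi P_\bot={}&\G_2+\zeta\Big[\tfrac12V''+\tfrac12a(U'+V')+(a+b)\Phi_1'\\\label{e2}
&\qquad\quad+\{\Phi_1+\R(\mu+P_\bot)\}\G_2+\tfrac12\R\Q\Big].
\end{align}

The radial divergence of a diagonal tensor $X$ is
$X_1'+a(X_0+X_1)+2b(X_1-X_2)$. It vanishes for $\G$. By
reparametrization invariance it equals
$-\frac12(\R_0\Phi_0'+\R_1\Phi_1'+2\R_2\Phi_2')$ for $\E$. For an
isotropic fluid, $P_r=P_\bot=p$, the divergence of Eq.\eqref{cov} is
thus
\begin{align}\nonumber
8\pi\{p'+a(\mu+p)\}=\zeta\Big[&(U+V)'\G_1-a(U+V)\G_0\\\label{tov}
&-\tfrac12\R\{\mu'\R_0+p'(\R_1+2\R_2)\}\Big].
\end{align}

\section{Boundary Conditions and Tolman IV Spacetime}

By a \emph{star} we mean a solution of Eqs.\eqref{e0}-\eqref{e2} on
$[0,z_*]$ with three properties.
\begin{itemize}
\item It is smooth on $(0,z_*]$.
\item Its center is regular: $r(0)=a(0)=0$, $r'(0)=1$, the curvature and
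matter variables are continuous, and $U,V$ are radial functions of
class $C^2$.
\item It joins a Schwarzschild exterior of mass $\hat M$ at
$r(z_*)=\Hs$, with $N$ and $r$ of class $C^1$, and the equations hold
across $z_*$ as distributions with no surface source.
\end{itemize}

Let $\zeta\neq0$. Since $a$ and $b$ are continuous, $\G_1$ vanishes on
the surface. Derivatives of delta functions can come only from $U''$
and $V''$, so $U=V=0$ there. If $\mu+P_\bot\neq0$, Eq.\eqref{lin}
gives $\G_0=\G_2=0$, and hence $\Phi=0$ on the surface. The remaining
delta functions are then proportional to $U'$ and $V'$. The boundary
conditions are therefore
\begin{equation}\label{jc}
\G_1=0,\qquad U=V=U'=V'=0\qquad\text{at }z=z_*,
\end{equation}
and Eq.\eqref{e1} then gives $P_r(z_*)=0$.

These conditions are also sufficient when $r'(z_*)>0$ and
$\mu+P_\bot\neq0$. Define $\hat M$ by $r'(z_*)^2=1-2\hat M/\Hs$ and
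rescale $N$. The condition $\G_1=0$ gives $a$ its Schwarzschild value,
and $\G_0=\G_2=0$ makes $a'$ and $b'$ continuous. The metric is then
$C^2$ across the surface, $\Phi$ is continuous, and $U,V$ are $C^1$. No
delta function occurs.

The Tolman IV metric matched as in \cite{SN} is
\begin{gather*}
N^2=B\Big(1+\frac{r^2}{A}\Big),\qquad
r'^2=\frac{(1-r^2/C)(1+r^2/A)}{1+2r^2/A},\\
A=\frac{\Hs^2(1-3u)}{u},\qquad B=1-3u,\qquad C=\frac{\Hs^2}{u},
\end{gather*}
with $u=\hat M/\Hs<1/3$. On its surface,
\begin{equation}\label{tolR}
\G_1=\G_2=0,\qquad \G_0=\frac{6u(1-2u)}{(1-u)\Hs^2}\neq0 .
\end{equation}
By Eq.\eqref{lin}, $U=V=0$ now requires $\mu=P_r=-P_\bot$. The bag
relation
\begin{equation}\label{bag}
\mu=3P_r+4\mathfrak{B_c},\qquad \mathfrak{B_c}>0,
\end{equation}
would then give $\mu=-2\mathfrak{B_c}<0$. Hence the configurations of
\cite{SN} are not stars of model-II in the above sense, for any
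$\zeta\neq0$. In model-I the derivative terms are $\E(\T)$, and the same
argument gives $\mu=P_r$ on the surface for every metric. We therefore
look for self-bound stars in model-II, and we do not prescribe the
metric.

Let $\mu=\mu(P_r)$ be smooth on a closed interval whose interior
contains $[0,p_c]$, with $d\mu/dP_r>0$ and $\mu>|P_r|$. Put
$\mu_s=\mu(0)>0$. We call the isotropic GR star with this equation of
state and central pressure $p_c$ a \emph{seed}. Its pressure $p_0(z)$
decreases to a simple zero at $z=z_0$, and its mass and radius are
$\hat M_0$ and $\Hs_0$. We continue it smoothly to some $z=L>z_0$, with
$r'>0$ and $-\mu/7<p_0<\mu$ on $[0,L]$.

Every GR star obeying Eq.\eqref{bag} is a seed. So is every Tolman IV
star with $0<u<1/3$, which includes the six compactness values used in
\cite{SN}. Indeed, its equation of state is \cite{Tolman}
\[
\mu=\mu_c-5(p_c-p)+\frac{8(p_c-p)^2}{\mu_c+p_c},
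\]
so that $d\mu/dp=5-8r^2/(A+2r^2)>1$, and $\mu_s>0$ by Eq.\eqref{tolR}.

\section{Analysis of the Exact Structures}

We use the notation
\[
s=\operatorname{sgn}\zeta,\qquad \varepsilon=\sqrt{|\zeta|\mu_s/2}.
\]
The quantity $\varepsilon$ is a length. The letter $K$ denotes
constants independent of $\zeta$.

\begin{theorem}\label{thm1}
Fix a seed and $0<\eta\leq1/12$. There are constants $\zeta_0,T,K>0$
such that, whenever $0<|\zeta|<\zeta_0$, model-II has a star with
central pressure $p_c$ which obeys $\mu=\mu(P_r)$ everywhere and has
surface density $\mu_s$. It has the following properties.
\begin{itemize}
\item[(i)] It is isotropic for $z\leq z_*-T\varepsilon$, where
$|P_r-p_0|\leq K|\zeta|$. Moreover,
$|\hat M-\hat M_0|+|\Hs-\Hs_0|\leq K\varepsilon$.
\item[(ii)] $|P_r|<\mu$ and $|P_\bot|<\mu$ throughout, so the null, weak
and dominant energy conditions hold.
\item[(iii)] If $\zeta>0$, then $P_r$ and $\mu$ decrease strictly
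outward, and
\[
-(\tfrac14+\eta)\mu\leq P_\bot\leq\eta\mu\qquad\text{for }z_*-T\varepsilon\leq z\leq z_*.
\]
In particular, the strong energy condition also holds throughout.
\end{itemize}
\end{theorem}

Consider a family of stars with a common relation $\mu(P_r)$ and with
$\zeta\to0$, $\zeta\neq0$. We call it \emph{bounded} if
$1/r,a,b,\G_0,\G_2$ and the matter variables are bounded, uniformly in
$\zeta$, on a collar $z_*-d\leq z\leq z_*$ of fixed thickness $d$. The
proof will show that the stars of Theorem \ref{thm1} form a bounded
family.

\begin{theorem}\label{thm2}
In a bounded family, the following hold for all sufficiently small
$|\zeta|$.
\begin{itemize}
\item[(i)] For either sign of $\zeta$, the pressure $P_\bot$ cannot be a
uniformly Lipschitz function of $\mu$ on the collar with
$0\leq P_\bot\leq\mu$ at the surface. In particular, the collar cannot
be isotropic.
\item[(ii)] If $\zeta<0$, the bound $|P_\bot|\leq\mu/3$ cannot hold
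throughout the collar.
\end{itemize}
\end{theorem}

Thus bounded families with $|P_\bot|\leq\mu/3$ in a collar exist
precisely for positive coupling.

\subsection{Matter Variables in the Core}

Let $P_r=P_\bot=p$, and put $w=(U/2,V)$ and $\Gamma=(\G_0,\G_1+2\G_2)$.
Equation \eqref{lin} becomes
\[
w=\N(p)\Gamma,\qquad
\N=\begin{pmatrix}-2p&-(\mu-p)\\ \mu+5p&\mu-3p\end{pmatrix}.
\]
This matrix has determinant $(\mu+p)^2$ and discriminant
$-3(\mu-p)(\mu+7p)$. Its eigenvalues are therefore non-real along the
seed, and this allows us to treat both signs of $\zeta$ together. Let
$w_0$ and $\N_0$ be the values on the seed, where $\Gamma=8\pi(\mu,3p_0)$.

\begin{lemma}\label{core}
For small $|\zeta|$ there is an isotropic solution on $[0,L]$ with a
regular center and $p(0)=p_c$. Its functions $p,w,r,a,b,\G_i$ differ
from those of the seed by $O(\zeta)$. Also $|w'|\leq Kz$, and $p'<0$ for
$z>0$.
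\end{lemma}

\begin{proof}
Here $\Phi_1=V/2$. We take Eq.\eqref{e0}, the sum of Eq.\eqref{e1} and
twice Eq.\eqref{e2}, and Eq.\eqref{tov} solved for $p'$. They read
\begin{align}\label{c1}
\zeta(w''+2bw')+\N(p)^{-1}w&=8\pi(\mu,3p)+\zeta J_1(p,w,w',a),\\\label{c2}
p'&=-a(\mu+p)+\zeta J_2(p,w,w',a,\G_1,\zeta).
\end{align}
The functions $J_1,J_2$ are smooth, and $J_2$ is linear and homogeneous
in $(a,w')$. The geometry is recovered from $\Gamma=\N(p)^{-1}w$ through
\[
m'=\tfrac12r^2r'\Gamma_1,\qquad r'=\sqrt{1-2m/r},\qquad
(r^2a)'=r^2\{\tfrac12(\Gamma_1+\Gamma_2)-a^2\}.
\]
Integrated from the center, these are Volterra equations for $m/z^3$,
$r/z$ and $a/z$, and every feedback term carries a factor $z^2$. By
Gronwall's inequality they are solvable on $[0,L]$ for continuous
$\Gamma$ near the seed. The values of $a/z$, $b-1/z$ and
$\G_1=2ab-2m/r^3$ at $z$ are Lipschitz functions of
$\Gamma|_{[0,z]}$ in the supremum norm.

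\emph{The linear operator.} Regard functions of $z$ as radial functions
on the ball $|x|\leq L$ in $\mathbb{R}^3$, with flat Laplacian
$\nabla^2$. Put $\ell=|\zeta|^{1/2}$ and
\[
\|h\|=\sup e^{-\Lambda z}|h|,\qquad \|h\|_1=\|h\|+\ell\|h'\|,
\]
where $\Lambda$ is fixed below. Let $\kappa$ be the principal square
root of $-s\N_0^{-1}$. Its eigenvalues have positive real part, so
$|e^{-\kappa\rho}|\leq Ke^{-\rho/K}$ for $\rho\geq0$. Define the
parametrix
\[
(\mathcal{K}h)(x)=-s\int_{|\xi|\leq L}
\frac{e^{-\kappa(\xi)|x-\xi|/\ell}}{4\pi\ell^2|x-\xi|}\,h(\xi)\,d^3\xi .
\]
Its kernel is the fundamental solution of
$\zeta\nabla^2+\N_0(\xi)^{-1}$. When $\ell\Lambda$ is small,
$\|\mathcal{K}h\|_1\leq K\|h\|$ with $K$ independent of $\Lambda$.
Since $\N_0(x)^{-1}-\N_0(\xi)^{-1}=O(|x-\xi|)$, we also have
$(\zeta\nabla^2+\N_0^{-1})\mathcal{K}=1+O(\ell)$ in operator norm. A
Neumann series gives an exact right inverse $\mathcal{P}$ with
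$\|\mathcal{P}h\|_1\leq K\|h\|$, which preserves radial symmetry.

\emph{The fixed point.} Put $\psi=w-w_0$ and $\varpi=p-p_0$. Equation
\eqref{c1} holds if $\psi=\mathcal{P}h$, where
\begin{align*}
h={}&\{\N_0^{-1}-\N(p)^{-1}\}w+8\pi\big(\mu(p)-\mu(p_0),\,3\varpi\big)\\
&+\zeta\{J_1-\nabla^2w_0-2(b-1/z)w'\}.
\end{align*}
Integrating the difference between Eq.\eqref{c2} and its GR counterpart
gives a second equation, $\varpi=\mathcal{I}(\psi,\varpi)$. Consider a
ball of radius $O(\zeta)$ in the norms $\|\psi\|_1$ and $\|\varpi\|$.
There $\mathcal{P}h$ has Lipschitz constant at most $K_0$ in $\varpi$
and $O(\ell)$ in $\psi$. The integration gives $\mathcal{I}$ a
Lipschitz constant at most $K_0/\Lambda$ in both arguments. Here $K_0$
is independent of $\Lambda$ once $\zeta$ is small.

Choose $\Lambda$ large and then $\zeta$ small. The map
$(\mathcal{P}h,\mathcal{I})$ is a contraction for the norm
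$\|\psi\|_1+4K_0\|\varpi\|$, and it moves the origin by $O(\zeta)$. It
therefore has a fixed point of size $O(\zeta)$.

At the fixed point $\nabla^2\psi$ is continuous and $O(1)$. Hence $w$ is
$C^2$ and $|w'|\leq Kz$. Since $a\geq z/K$, Eq.\eqref{c2} gives
$p'<0$. For $z>0$ the functions solve a smooth system of ordinary
differential equations, so they are smooth.

It remains to recover Eq.\eqref{e1}. If $e$ is its residual, the
residual of Eq.\eqref{cov} has components $(0,e,-e/2)$. Its divergence
vanishes by Eq.\eqref{tov}, so $(Nr^3e)'=0$. Since $e$ is bounded at the
center, $e=0$.
\end{proof}

\subsection{Field Equations in the Surface Layer}

Near the surface we use the scaled depth $\tau=(z_*-z)/\varepsilon$,
and a dot denotes $d/d\tau$. The anisotropy is described by a function
$\delta(\tau)$ with values in $(0,2)$,
\[
P_\bot=P_r+(\delta-1)\mu .
\]
The derivative $\Phi_1'$ disappears from Eqs.\eqref{e0} and \eqref{e2}
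when they are written for
\[
\Pi_U=U'-4b\Phi_1,\qquad \Pi_V=V'+2(a+b)\Phi_1 .
\]
We define
\[
W=(\sigma,y)=\frac{(-U-V,\;2V-U)}{8\pi\mu_s^2},\qquad
\Pi=\frac{\varepsilon\,(\Pi_U+\Pi_V,\;\Pi_U-2\Pi_V)}{8\pi\mu_s^2}.
\]

Let the state $(r,a,b,W,\Pi)$ and $\delta$ range over compact sets, with
$\varepsilon$ and $\G_1$ small. Equation \eqref{lin} gives $\G_0$ and
$\G_2$ in terms of the state and $P_r$, and Eq.\eqref{G} then gives $a'$
and $b'$. Equation \eqref{e1} has the form
$8\pi P_r=\G_1+O(\varepsilon)$, so it determines $P_r$ by the implicit
function theorem. The field equations are thus equivalent to a
first-order system that is smooth down to $\varepsilon=0$,
\begin{equation}\label{full}
\dot W=\Pi+O(\varepsilon),\quad
\dot\Pi=-sF(W,\delta)+O(\varepsilon+|\G_1|),\quad
(\dot r,\dot a,\dot b)=O(\varepsilon).
\end{equation}

To find $F$, set $\varepsilon=\G_1=P_r=0$ and $g_i=\G_i/(8\pi\mu_s)$.
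Equation \eqref{lin} gives
\[
\sigma=-\delta(g_0-2g_2),\qquad y=4\delta(g_0+g_2)+(4\delta-6)(g_0-2g_2),
\]
while Eqs.\eqref{e0} and \eqref{e2} give
\[
s\ddot\sigma=g_0+g_2-\delta,\qquad s\ddot y=g_0-2g_2+2\delta-3 .
\]
Eliminating $g_0$ and $g_2$, we obtain the reduced system
\begin{equation}\label{red}
\ddot W=-sF(W,\delta),\qquad
F=\Big(\delta-\frac{y}{4\delta}+\frac{(3-2\delta)\sigma}{2\delta^2},\;
3-2\delta+\frac{\sigma}{\delta}\Big).
\end{equation}
It is affine in $W$. Explicitly, $F=\mathcal{M}_\delta(W-E_\delta)$ with
\begin{gather*}
\mathcal{M}_\delta=\frac1\delta\begin{pmatrix}\lambda&-1/4\\1&0\end{pmatrix},
\qquad \lambda=\frac{3}{2\delta}-1,\\
E_\delta=(2\delta^2-3\delta,\;-4\delta^2+24\delta-18).
\end{gather*}
The eigenvalues of $\mathcal{M}_\delta$ are
$(\lambda\pm\sqrt{\lambda^2-1})/(2\delta)$. They are distinct and
positive for $\delta<3/4$, and non-real for $3/4<\delta\leq2$.

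The surface of the seed corresponds to the equilibrium $E_1=(-1,2)$,
whereas the conditions \eqref{jc} require $W=\dot W=0$. The anisotropy
must connect these two states.

\subsection{Pressure Anisotropy}

\begin{lemma}\label{steer}
Let $I=(3/4-\eta',1+\eta')$ with $0<\eta'<1/4$ if $s=1$, and let
$I=(0,2)$ if $s=-1$. There are $T>0$ and a smooth family of smooth
functions $\delta_c:[0,T]\to I$, for $c$ near $0\in\mathbb{R}^4$, equal
to $1$ near $\tau=T$, with the following property. For the solution of
Eq.\eqref{red} with $(W,\dot W)(T)=(E_1,0)$, the value $(W,\dot W)(0)$
vanishes at $c=0$ and has an invertible derivative with respect to $c$
there.
\end{lemma}

We use three standard results of control theory \cite{AS}.
\begin{itemize}
\item \emph{Kalman's criterion.} For a linear system $\dot x=\mathsf{A}x+\mathsf{b}\theta$
in $\mathbb{R}^n$ with $\mathsf{b},\mathsf{Ab},\dots,\mathsf{A}^{n-1}\mathsf{b}$
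independent, the map from controls $\theta$ to end points is onto. By
density, smooth compactly supported controls suffice.
\item \emph{The Chow-Rashevskii theorem.} If a family of vector fields and
their brackets span the tangent space everywhere on a connected
manifold, then any two points are joined by finitely many integral
arcs, run forward or backward.
\item \emph{Relaxation.} On a compact time interval, a trajectory of a
time-dependent convex combination of finitely many vector fields is a
uniform limit of trajectories that switch between those fields.
\end{itemize}
The recurrence argument in Step 2 follows Lobry \cite{Lobry}.

\begin{proof}
Let $\mathcal{A}\subset\mathbb{R}^4$ be the closure of the set of states
$(W,\dot W)$ reached from the origin, with $\tau$ increasing, by
piecewise constant controls in $I$. It is forward invariant under
continuous controls and, by relaxation, under convex combinations of
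controls.

\emph{Step 1: the equilibria.} At $E_\delta$ we have
$\partial_\delta F=-\mathcal{M}_\delta v$, where
$v=dE_\delta/d\delta=(4\delta-3,\,24-8\delta)$. Moreover,
\[
\det(v,\mathcal{M}_\delta v)=\delta^{-1}\big(v_1^2-\lambda v_1v_2+\tfrac14v_2^2\big)>0 .
\]
For $\delta>3/4$ this holds because $|\lambda|<1$. For $\delta\leq3/4$ it
holds because $v_1\leq0<v_2$ and $\lambda>0$. As $\mathcal{M}_\delta$ is
invertible, the linearization satisfies Kalman's criterion. By the
inverse function theorem, every state near $(E_\delta,0)$ can be reached
from $(E_\delta,0)$, and can be steered to it, by a small smooth
compactly supported change of $\delta$.

The set of $\delta\in I$ with $(E_\delta,0)\in\mathcal{A}$ is therefore
open and closed in $I$. Steps 2 and 3 show that it is not empty, so that
$(E_1,0)\in\mathcal{A}$.

\emph{Step 2: $s=1$.} For constant $\delta\in I'=I\cap(0,3/4)$,
Eq.\eqref{red} describes two harmonic oscillators. Its flow returns
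arbitrarily close to the identity at arbitrarily late times. Hence
$\mathcal{A}$ is also invariant under the backward flow.

Fix $W\neq0$. The curve $\delta\mapsto F(W,\delta)$, $\delta\in I'$,
lies in no straight line. Indeed, suppose that $\alpha F_1+\beta F_2$ is
constant with $(\alpha,\beta)\neq0$. The coefficients of $\delta$,
$\delta^{-2}$ and $\delta^{-1}$ give in turn $\alpha=2\beta$, $\sigma=0$
and $y=0$, a contradiction.

The differences of the vector fields $(\dot W,-F)$ are therefore fields
$(0,k(W))$ whose values $k$ span $\mathbb{R}^2$. Their brackets with
$(\dot W,-F)$ have first component $\pm k$. So the fields and their
brackets span $\mathbb{R}^4$ on the connected open set $\{W\neq0\}$. The
set $\mathcal{A}$ meets this set because $F_1(0,\delta)\neq0$. By the
Chow-Rashevskii theorem, $\mathcal{A}=\mathbb{R}^4$.

\emph{Step 3: $s=-1$.} The system $\ddot W=F$ has the special solution
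\[
\sigma=0,\qquad \delta_*=\tfrac12\sqrt{y_*},\qquad
\ddot y_*=3-\sqrt{y_*},\qquad \dot y_*^2=6y_*-\tfrac43y_*^{3/2},
\]
with $y_*\sim3\tau^2/2$ as $\tau\to0$. It starts at the origin, but with
the excluded value $\delta_*(0)=0$. We show that it lies in
$\mathcal{A}$ nevertheless.

Start from the origin at a time $\tau_0>0$ and apply the control
$\delta_*$. Put $\chi=y-y_*$. Since $\delta_*^2\sim3\tau^2/8$, there is a
fixed $\tau_1\leq1/2$ such that, on $[\tau_0,\tau_1]$,
\[
|\ddot\sigma|\leq\frac{9|\sigma|}{2\tau^2}+\frac{|\chi|}{2\tau},\qquad
|\ddot\chi|\leq\frac{2|\sigma|}{\tau}.
\]
Initially $\sigma=\dot\sigma=0$, $|\chi|\leq3\tau_0^2/2$ and
$|\dot\chi|\leq3\tau_0$. The pair
$2\tau_0^{1/5}(\tau^{14/5},\tau^{9/5})$ dominates these data. It also
satisfies the reversed inequalities, because $126/25>5$ and
$36/25>2\tau^2$. By comparison, $\sigma$, $\chi$ and their derivatives
at $\tau_1$ are $O(\tau_0^{1/5})$. Letting $\tau_0\to0$, we find that
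the state of the special solution at $\tau_1$ lies in $\mathcal{A}$.

Follow this solution until $y_*=1$, where $\dot y_*^2=14/3$. Then keep
$\sigma=0$ and decelerate uniformly with $\ddot y=-7/24$. The motion
comes to rest at $y=9$, which is the equilibrium $E_{3/2}$. By
Eq.\eqref{red}, it is produced by any convex combination of controls
with averages
\[
\langle\delta\rangle=\frac{79}{48},\qquad
\langle\delta^{-1}\rangle=\frac{79}{12y}\in\Big[\frac{79}{108},\frac{79}{12}\Big].
\]
The single value $\delta=79/48$ has
$\langle\delta^{-1}\rangle=48/79<79/108$. The combination of $1/200$ and
$7/4$ with the same mean has $\langle\delta^{-1}\rangle>11>79/12$.
Mixing the two gives every required value, so
$(E_{3/2},0)\in\mathcal{A}$.

\emph{Step 4: the family.} Choose a piecewise constant control that
leads from the origin close to $(E_1,0)$. Smooth it so that it equals
$1$ near its end, and use Step 1 to arrive exactly. Then remain at $E_1$
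for one more unit of time. On this last interval, Kalman's criterion
supplies four smooth compactly supported perturbations with independent
effects on the state. The flow from there back to $\tau=0$ is a
diffeomorphism, so their effects on $(W,\dot W)(0)$ are also
independent.
\end{proof}

\subsection{Mass, Radius and Energy Conditions}

\begin{proof}[Proof of Theorem \ref{thm1}]
For $s=1$, choose $\eta'<\eta/2$ so small that $2\eta'b<a$ on the
surface of the seed. Take $T$ and $\delta_c$ from Lemma \ref{steer}.

Let $z_*$ be near $z_0$. Use the solution of Lemma \ref{core} up to
$z=z_*-T\varepsilon$, and continue it outward by Eq.\eqref{full} with
the control $\delta_c$. The two parts join smoothly, since $\delta_c=1$
near $\tau=T$. At $\tau=T$,
\[
W=E_1+O(|z_*-z_0|+\varepsilon),\qquad \Pi=O(\varepsilon),\qquad
\G_1=8\pi p_0(z_*)+O(\varepsilon).
\]
The end point of Eq.\eqref{full} depends smoothly on $c$, $\varepsilon$
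and the initial state. For $\varepsilon=\G_1=0$ the system reduces to
Eq.\eqref{red}. By Lemma \ref{steer} and the implicit function theorem,
there is a small $c$, continuous in $z_*$, for which $W=\Pi=0$ at
$\tau=0$. This holds for all small $\varepsilon$ and all $z_*$ in a
fixed interval around $z_0$. Equation \eqref{UV} then gives
$\R=\Q=\Phi_1=0$, and so $U=V=U'=V'=0$ at $z_*$.

Across the layer $r$, $a$ and $b$ change by $O(\varepsilon)$. Hence
$\G_1(z_*)=8\pi p_0(z_*)+O(\varepsilon)$, uniformly in $z_*$. Since
$p_0$ has a simple zero at $z_0$, the intermediate value theorem gives
$z_*=z_0+O(\varepsilon)$ with $\G_1(z_*)=0$. All of the conditions
\eqref{jc} now hold, and we have a star. Its surface values of $r$ and
$b$ differ from those of the seed by $O(\varepsilon)$, which proves (i).

In the core, $|P_r|=|P_\bot|<\mu$. In the layer, $P_r=O(\varepsilon)$
and $\delta_c$ stays in a compact subset of $(0,2)$. This proves (ii).
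The curvature is bounded by Eq.\eqref{lin}, so the family is bounded.

For (iii), the bounds on $P_\bot$ follow from the choice of $I$.
Differentiating Eq.\eqref{e1} in the layer gives
\[
8\pi P_r'=\G_1'+\zeta\big(bV''-\tfrac12aU''\big)+O(\varepsilon).
\]
We substitute $\G_1'=-a\G_0+2b\G_2+O(\varepsilon)$, which is the Bianchi
identity, and use Eqs.\eqref{e0} and \eqref{e2}. The result is
\[
P_r'=-a\mu+2bP_\bot+O(\varepsilon)\leq-(a-2\eta'b)\mu_s+O(\varepsilon)<0 .
\]
Together with Lemma \ref{core}, this shows that $P_r$ decreases strictly
to zero, and $\mu$ decreases with it. Finally,
$\mu+P_r+2P_\bot>0$ because $P_r\geq0$ and $P_\bot\geq-\mu/3$.
\end{proof}

\subsection{Necessity of the Layer and Sign of the Coupling}

\begin{proof}[Proof of Theorem \ref{thm2}]
Suppose that one of the excluded situations occurs along a sequence
$\zeta\to0$, which we may take to have a fixed sign. In both situations
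$\mu+P_\bot>0$ on the surface. The conditions \eqref{jc} therefore give
$W=\Pi=\G_1=0$ at $\tau=0$.

By hypothesis, $W$ is uniformly bounded for
$0\leq\tau\leq d/\varepsilon$, and so are $a'$ and $b'$. Equations
\eqref{e0} and \eqref{e2} give $\dot\Pi=O(1)+O(\varepsilon|\Pi|)$. On
each bounded interval of $\tau$, it follows that $\Pi$ is bounded and
$\G_1=O(\varepsilon)$. Equation \eqref{e1} then gives
$P_r=O(\varepsilon)$, so $\mu=\mu_s+O(\varepsilon)$ and Eq.\eqref{full}
applies. By the Arzel\`a-Ascoli theorem, a subsequence of $(W,\Pi)$
converges locally uniformly to $(W,\dot W)$, where
\[
W\text{ is bounded on }[0,\infty),\qquad W(0)=\dot W(0)=0 .
\]

(i) Here $P_\bot$ varies by $O(\varepsilon)$ on bounded intervals of
$\tau$. After passing to a further subsequence, $W$ solves
Eq.\eqref{red} with a constant $\delta\in[1,2]$. Since $\dot W(0)=0$,
the solution is even in $\tau$, and hence bounded on the whole line. The
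eigenvalues of $\mathcal{M}_\delta$ are non-real, so no characteristic
exponent is purely imaginary. Therefore $W\equiv E_\delta$. But
$E_\delta\neq0$ for every $\delta>0$, which contradicts $W(0)=0$.

(ii) Now $s=-1$. Almost everywhere, $\ddot W$ lies in the convex hull of
the vectors $F(W,\delta)$ with $2/3\leq\delta\leq4/3$. In particular
$\ddot W$ is bounded, and so is $\dot W$. Put
\[
X=\sigma+1,\qquad Z=\tfrac12(y-1),\qquad
\mathcal{B}=(X-Z)\dot X+(X+Z)\dot Z .
\]
Then
\[
\dot{\mathcal{B}}=\dot X^2+\dot Z^2+(X-Z)\ddot X+(X+Z)\ddot Z .
\]
Completing squares gives
$\dot X^2+\dot Z^2-\frac12\mathcal{B}\geq-\frac18(X^2+Z^2)$. Appendix
\textbf{A} shows that, for all $X,Z$ and all $\delta\in[2/3,4/3]$,
\begin{equation}\label{Xi}
\Xi=(X-Z)F_1+\tfrac12(X+Z)F_2-\tfrac18(X^2+Z^2)+2>0 .
\end{equation}
Hence $\dot{\mathcal{B}}\geq\frac12(\mathcal{B}-4)$. Since
$\mathcal{B}$ is bounded, we must have $\mathcal{B}\leq4$ for all
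$\tau$. We show that this bound is violated.

Near $W=0$ we have $F_1>1/2$, so $\sigma>0$ for small $\tau>0$. As long
as $\sigma\geq0$, Eq.\eqref{red} gives
\[
\ddot y\geq\tfrac13,\qquad y\geq0,\qquad \ddot\sigma\geq\tfrac23-\tfrac38y .
\]
Because $y$ is bounded, $\sigma$ returns to zero at a first time $t>0$,
where $\dot\sigma\leq0$. Put $Y=y(t)$. The convexity of $y-\tau^2/6$ on
$[0,t]$ yields
\[
y(\tau)\leq\frac{Y\tau}{t}-\frac{\tau(t-\tau)}{6},\qquad
\dot y(t)\geq\frac Yt+\frac t6 .
\]
It follows that
\[
0=\sigma(t)=\int_0^t(t-\tau)\ddot\sigma\,d\tau
\geq\frac{t^2}{3}-\frac38\Big(\frac{Yt^2}{6}-\frac{t^4}{72}\Big).
\]
Thus $Y\geq16/3+t^2/12$ and $\dot y(t)\geq16/(3t)+t/4$. At time $t$ we
have $X=1<Z$ and $\dot X\leq0$. Therefore
\[
\mathcal{B}(t)\geq\frac{(Y+1)\dot y(t)}{4}
\geq\frac14\Big(\frac{304}{9t}+\frac{73t}{36}\Big)
\geq\frac{\sqrt{22192}}{36}>4,
\]
where the last step uses $22192>144^2$. This is a contradiction.
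\end{proof}

\section{Conclusions}

We have studied self-bound stars in the model $\R(1+\zeta\Q)$ with the
complete field equations and junction conditions. The conditions
\eqref{jc} force the Ricci tensor to vanish on the surface, although the
density there does not. This excludes the Tolman IV bag configurations
of \cite{SN} as exact solutions. Theorem \ref{thm1} replaces them by
exact stars, for every seed and for both signs of a small coupling.
Their masses and radii approach the GR values, and their cores approach
the seed, which may be an MIT bag star or the Tolman IV solution.

Theorem \ref{thm2} shows that, in bounded families, the anisotropy is
required by the theory. It cannot obey both $0\leq P_\bot\leq\mu$ and
$0\leq dP_\bot/d\mu\leq1$, which are among the tests applied in
\cite{SN}. The preference for positive coupling reported there does have
an exact counterpart. For $\zeta>0$, a tangential tension only slightly
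above $\mu/4$ suffices, and all four energy conditions hold. For
$\zeta<0$, the ratio $|P_\bot|/\mu$ must exceed $1/3$ somewhere near the
surface.

The results have the following limits.
\begin{itemize}
\item The threshold $\zeta_0$ is not explicit. By scaling, for bag stars
with fixed $p_c/\mathfrak{B_c}$ it is a bound on
$|\zeta|\mathfrak{B_c}^2$. For $|\zeta|=5\,km^4$ and the data of Cen X-3
in \cite{SN}, Eq.\eqref{tolR} gives $\varepsilon\approx33\,m$, against a
radius of $9.51\,km$. We have not proved that this value lies below the
threshold.
\item For $\zeta<0$, our layer violates the strong energy condition, and
$P_r$ may take negative values of order $\varepsilon$ near the surface.
We do not know whether another layer can avoid this.
\item The tangential pressure in the layer is constructed, not derived
from a model of quark matter. Dynamical stability would depend on such a
model and is not established here.
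\end{itemize}

\section*{Appendix A}

We prove the inequality \eqref{Xi}. Substituting $\sigma=X-1$ and
$y=2Z+1$ in Eq.\eqref{red} gives
\begin{align*}
\delta^2\Xi={}&\Big(\frac32-\frac\delta2-\frac{\delta^2}{8}\Big)X^2
-\Big(\frac32-\delta\Big)XZ+\Big(\frac\delta2-\frac{\delta^2}{8}\Big)Z^2\\
&+\Big(\frac{3\delta^2}{2}+\frac\delta4-\frac32\Big)X
+\Big(\frac32-\frac{5\delta}{4}+\frac{3\delta^2}{2}-2\delta^3\Big)Z+2\delta^2 .
\end{align*}
Put $\delta=\frac23(1+\theta)$ with $0\leq\theta\leq1$. In the Bernstein
basis,
\[
54\,\delta^2\Xi=(1-\theta)^3q_0+3\theta(1-\theta)^2q_1+3\theta^2(1-\theta)q_2+\theta^3q_3,
\]
where
\begin{align*}
q_0&=60X^2-45XZ+15Z^2-36X+40Z+48,\\
q_1&=52X^2-33XZ+19Z^2-9X+17Z+80,\\
q_2&=43X^2-21XZ+22Z^2+30X-26Z+128,\\
q_3&=33X^2-9XZ+24Z^2+81X-121Z+192 .
\end{align*}
If $\alpha>0$ and $4\alpha\gamma>\beta^2$, the minimum of
$\alpha X^2-\beta XZ+\gamma Z^2+jX+kZ+l$ is
\[
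l-\frac{\gamma j^2+\beta jk+\alpha k^2}{4\alpha\gamma-\beta^2}.
\]
The minima of $q_0,\dots,q_3$ are therefore
\[
48-\frac{50640}{1575},\qquad 80-\frac{11518}{2863},\qquad
128-\frac{32488}{3343},\qquad 192-\frac{552408}{3087}.
\]
All four are positive, and hence $\Xi>0$.

\end{document}
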